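\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}_{K,\theta}}
\newcommand{\GM}{G_{\mathcal{M}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Fletcher's theorems on quasiregular Mandelbrot sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher recently proved that the analogue of the Douady--Hubbard map for a quasiregular Mandelbrot set is quasiconformal near infinity, and more generally above a threshold potential, but that it can have folds. We give a short, self-contained proof of all three results. It rests on one telescoping estimate and one application of the chain rule, and the B\"ottcher coordinate is never differentiated in the parameter. The argument also sharpens the dilatation bound, and produces folds for every horizontal stretch by a factor $K>2$.
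\end{abstract}

\maketitle

\section{Introduction}

Douady and Hubbard \cite{DH82} uniformized the complement of the Mandelbrot set, and so proved that the set is connected, by evaluating the B\"ottcher coordinate of $z^2+c$ at the critical value. Fletcher \cite{F26} has studied the same construction for a quasiregular family introduced by Fletcher and Goodman \cite{FG10}. Our purpose is to give a simpler proof of his main results.

Fix $K>1$ and $\theta\in(-\pi/2,\pi/2]$, and put
\[ h(z)=\frac{K+1}{2}\,z+e^{2i\theta}\,\frac{K-1}{2}\,\overline z,\qquad f_c(z)=h(z)^2+c,\qquad P_n(c)=f_c^n(c).\]
The quasiregular Mandelbrot set $\M$ consists of those $c$ for which $P_n(c)\not\to\infty$. Fletcher and Fryer \cite{FF12} obtained a B\"ottcher coordinate $\psi_c$ near infinity as the limit of the branches of $f_0^{-n}\circ f_c^n$ asymptotic to the identity. It satisfies $f_0\circ\psi_c=\psi_c\circ f_c$, and for $c\notin\M$ this equation continues it as far as the critical value.

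\begin{definition}
For $c\in\C\setminus\M$, let $\Psi(c)=\psi_c(c)$.
\end{definition}

We will see that $\Psi$ is $C^1$. Write $D_c$ and $D_z$ for real derivatives, and $\HH(A)=\|A\|\,\|A^{-1}\|$ for the linear dilatation of $A$. The three theorems and the corollary below are due to Fletcher \cite{F26}, apart from two improvements which we point out.

\begin{theorem}
\label{thm:annular}
For some $R=R(K,\theta)$, the restriction of $\Psi$ to $\{|c|>R\}$ is a quasiconformal homeomorphism onto its image. On this set $\det D_c\Psi>0$ and $\HH(D_c\Psi)\leq 1+O_{K,\theta}(|c|^{-1})$, and $D_c\Psi\to I$ as $c\to\infty$.
\end{theorem}

A parameter is \emph{orientation reversing} if $\det D_c\Psi<0$ there, and $\Psi$ has a \emph{fold} in a domain $U\subset\C\setminus\M$ if $\det D_c\Psi$ takes both signs in $U$.

\begin{theorem}
\label{thm:fold}
Let $\theta=0$ and $K>2$. There is an orientation reversing parameter $c_0<-2/K^2$, and for $K=5$ one may take $c_0=-1/10$. The map $\Psi$ has a fold in each domain $U\subset\C\setminus\mathcal M_{K,0}$ containing $c_0$ and a neighbourhood of infinity. It is not injective, and hence not quasiconformal, on $\C\setminus\mathcal M_{K,0}$.
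\end{theorem}

The case proved in \cite{F26} is $K=5$. The last theorem involves the Green's function $G_c$ of Broderius and Fletcher \cite[Section 3]{BF25}. By construction, $G_c$ vanishes off the escaping set $I(f_c)$, satisfies $G_c\circ f_c=2G_c$, and is $\log|z|+O(1)$ near infinity. These properties force the formula
\begin{equation}
\label{eq:green}
G_c(z)=\lim_{n\to\infty}2^{-n}\log^+|f_c^n(z)|,
\end{equation}
noted in \cite{F26}, which we take as the definition.

\begin{definition}
Let $\GM(c)=G_c(c)$. For $c\notin\M$, the \emph{close-return sum} is
\[ \sigma(c)=\sum_{j=1}^{\infty}a_j(c),\qquad a_j(c)=\prod_{i=0}^{j-1}\frac{1}{2|h(P_i(c))|}.\]
For $t>0$ and $r>1$, put $\sigma_t=\sup\{\sigma(c):\GM(c)>t\}$ and
\begin{align*}
t_0&=\inf\{t>0:\ \sigma<1\text{ on }\{\GM>t\}\},\\
t_*(r)&=\inf\{t>0:\ |P_i|\geq r\text{ on }\{\GM>t\}\text{ for all }i\geq0\}.
\end{align*}
\end{definition}

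\begin{theorem}
\label{thm:potential}
If $t>t_0$, then $\sigma_t<1$, and $\Psi$ is a quasiconformal homeomorphism of $\{\GM>t\}$ onto $\{G_0>t\}$. On $\{\GM>t\}$ we have $\det D_c\Psi>0$ and
\[ \HH(D_c\Psi)\leq\frac{1+\sigma_t}{1-\sigma_t}\,e^{2s(t)},\qquad s(t)=C(K,\theta)+(\log_2K)\log^+\tfrac1t .\]
If $r>1$ and $t>t_*(r)$, then $\sigma_t\leq(2r-1)^{-1}$, and so $\HH(D_c\Psi)\leq\frac{r}{r-1}e^{2s(t)}$.
\end{theorem}

\begin{corollary}
\label{cor:potential}
If $t>t_0$, then $\{\GM\leq t\}$ is a closed topological disk which contains $\M$. External parameter rays and equipotentials are defined at every potential above $t_0$.
\end{corollary}

Our $s(t)$ satisfies the bound $s(t)\leq C(1+\log^+\frac1t)\max\{1,t^{-\log_2K}\}$ of \cite{F26}, and does so with the last factor deleted. Thus $e^{2s(t)}$ grows only like a power of $1/t$.

The proof in \cite{F26} refines the inductive estimates of \cite{FF12}, and adds further inductions to differentiate $\psi_c$ in the parameter. It then computes $D_c\Psi$ by comparing two infinite matrix products, one along an orbit of $f_c$ and one along an orbit of $f_0$. Two observations make these steps unnecessary.

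First, let $\psi_{c,n}=f_0^{-n}\circ f_c^n$. In logarithmic coordinates, $\psi_{c,n}(z)$ and $\psi_{c,n+1}(z)$ are the images, under one and the same map, of two points which are doubly exponentially close. Any exponential bound on the first two derivatives of that map therefore gives $C^1$ convergence in $z$.

Second, the chain rule expresses the derivative of $c\mapsto\psi_{c,n}(c)$ exactly in terms of $D_z\psi_{c,n}$. So convergence of the $z$-derivatives is all that is needed, and in the limit
\[ D_c\Psi=D_z\psi_c(c)\,\sum_{j=0}^{\infty}\big[D_zf_c^j(c)\big]^{-1}.\]
The first factor is controlled by the conjugacy equation, and the second is within $\sigma(c)$ of the identity.

Several ingredients are taken from earlier work, although we prove all that we use. The maps $\psi_{c,n}$ and their logarithmic lifts are those of \cite{FF12}, and follow the classical proof of B\"ottcher's theorem \cite[Theorem 6.7]{Mil}. Playing a rapidly decaying error against exponentially growing derivatives is a standard device in smooth linearization, as in Sternberg \cite{Ste57}. For $K=1$ the series above is the transversality function, whose role as the ratio of parameter and dynamical derivatives is well known; see Graczyk and \'Swi\k{a}tek \cite{GS19}. Its matrix version and the bound by $\sigma$ come from \cite{F26}. So do the escape time estimate in Lemma \ref{lem:dil}, the use of real parameters in Section \ref{sec:fold}, and the covering argument in Section \ref{sec:green}.

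Section \ref{sec:prelim} contains elementary facts about $f_c$ and $G_c$. The two observations are carried out in Sections \ref{sec:bott} and \ref{sec:deriv}. The three theorems are deduced, in order, in Sections \ref{sec:infinity}, \ref{sec:fold} and \ref{sec:green}.

\section{Preliminaries}
\label{sec:prelim}

The letter $C$ denotes constants which depend only on $K$ and $\theta$ and may change from line to line. We write $\Log$ for the principal logarithm.

\subsection{Linear dilatation}

An injective $C^1$ map with positive Jacobian and bounded linear dilatation is quasiconformal. The function $\HH$ is submultiplicative, and
\begin{equation}
\label{eq:near}
\|A-I\|\leq\delta<1\quad\Longrightarrow\quad\det A>0,\quad\HH(A)\leq\frac{1+\delta}{1-\delta},
\end{equation}
because the singular values stay in $[1-\delta,1+\delta]$ along the segment from $I$ to $A$. The map $h$ is symmetric with eigenvalues $K$ and $1$, and $D_zf_c(z)v=2h(z)h(v)$. Hence for $z\neq0$,
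\begin{equation}
\label{eq:Df}
\det D_zf_c(z)>0,\qquad\HH(D_zf_c(z))=K,\qquad\big\|[D_zf_c(z)]^{-1}\big\|=\frac{1}{2|h(z)|}.
\end{equation}

\subsection{Escaping orbits and the Green's function}

Put
\[ \rho_c=\sqrt{1+|c|},\qquad N_c(z)=\max\{|z|,\rho_c\},\qquad V_c=\{z:|z|>4K^2\rho_c\}.\]
We always have $|z|^2-|c|\leq|f_c(z)|\leq K^2|z|^2+|c|$. On $V_c$ this gives $|f_c(z)|\geq|z|^2/2\geq2|z|$. So $f_c(V_c)\subset V_c$, and
\begin{equation}
\label{eq:growth}
|f_c^n(z)|\geq2(|z|/2)^{2^n}\geq2^{2^n-1}|z|\qquad(z\in V_c,\ n\geq0).
\end{equation}

\begin{lemma}
\label{lem:green}
The limit \eqref{eq:green} exists, is continuous in $(c,z)$, and is positive exactly when $z\in I(f_c)$. Moreover,
\begin{equation}
\label{eq:Gbounds}
-\log(2\rho_c)\leq G_c(z)-\log N_c(z)\leq\log(2K^2),
\end{equation}
and $G_c(z)\geq\log(|z|/2)>G_c(0)$ for $z\in V_c$.
\end{lemma}

\begin{proof}
We have $N_c(f_c(z))\leq2K^2N_c(z)^2$ and $N_c(z)^2\leq|f_c(z)|+\rho_c^2\leq2\rho_cN_c(f_c(z))$. So when $n$ increases by one, $2^{-n}\log N_c(f_c^n(z))$ changes by an amount in $2^{-n-1}[-\log(2\rho_c),\log(2K^2)]$. This sequence therefore converges locally uniformly in $(c,z)$, and its limit obeys \eqref{eq:Gbounds}. The limit is \eqref{eq:green}, since $0\leq\log N_c(w)-\log^+|w|\leq\log\rho_c$. Applying \eqref{eq:Gbounds} at $f_c^n(z)$, where $G_c$ equals $2^nG_c(z)$, shows that $G_c(z)>0$ if and only if $z$ escapes. The last assertion follows from \eqref{eq:growth} and from \eqref{eq:Gbounds} at $0$.
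\end{proof}

In particular, $\GM$ is continuous and vanishes exactly on $\M$. As $c\in V_c$ for large $|c|$, we also have $\GM(c)\to\infty$ as $c\to\infty$. The next lemma is essentially contained in \cite[Section 4]{BF25}.

\begin{lemma}
\label{lem:disk}
If $s\geq G_c(0)$, then $\{G_c>s\}\cup\{\infty\}$ is connected and simply connected.
\end{lemma}

\begin{proof}
Let $B_n=\{|w|>2\rho_ce^{2^ns}\}$ and $E_n=f_c^{-n}(B_n)$. By \eqref{eq:Gbounds}, we have $G_c>2^ns$ on $B_n$, and
\[ \{G_c>s+2^{-n}\log(4K^2\rho_c)\}\subset E_n\subset\{G_c>s\}.\]
The critical values $f_c(0),\ldots,f_c^n(0)$ of $f_c^n$ have potential at most $2^ns$, so $f_c^n:E_n\to B_n$ is a finite covering of a punctured disk. Every component of $E_n$ is thus unbounded, and there is only one, as $E_n$ contains a neighbourhood of infinity. Hence $E_n\cup\{\infty\}$ is a disk. Every compact subset of $\{G_c>s\}\cup\{\infty\}$ lies in one of these disks, and the lemma follows.
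\end{proof}

\section{Convergence to the B\"ottcher coordinate}
\label{sec:bott}

Let $W_c=\{z:G_c(z)>G_c(0)\}$ and $W=\{(c,z):z\in W_c\}$. By Lemma \ref{lem:green}, $W$ is open, and $W_c$ contains $V_c$, omits $0$, and is mapped into itself by $f_c$.

\begin{proposition}
\label{prop:bott}
There are smooth maps $(c,z)\mapsto\psi_{c,n}(z)$ from $W$ to $\C\setminus\{0\}$, satisfying $f_0^n\circ\psi_{c,n}=f_c^n$, with the following properties.
\begin{enumerate}[(a)]
\item Locally uniformly on $W$, we have $\psi_{c,n}\to\psi_c$ and $D_z\psi_{c,n}\to D_z\psi_c$. The limit is the B\"ottcher coordinate. It has no zeros, and $f_0\circ\psi_c=\psi_c\circ f_c$ on $W_c$.
\item For $z\in V_c$, we have $|\psi_c(z)/z-1|+\|D_z\psi_c(z)-I\|\leq C|c|/|z|^2$.
\end{enumerate}
\end{proposition}

\subsection{Logarithmic lifts}

Write $z=e^X$, and let $D$ denote the real derivative in $X$. As $h$ is positive definite, $\Re(h(z)/z)>0$, and so $h$ lifts to
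\[ \widetilde h(X)=X+\Log(h(z)/z).\]
The same formula with $h^{-1}$ in place of $h$ gives the inverse of $\widetilde h$. In both cases the last term is a smooth periodic function of $\Im X$ alone. Hence $F=2\widetilde h$ is a diffeomorphism of $\C$ which lifts $f_0$, and the first and second derivatives of $F$ and $F^{-1}$ are bounded on $\C$ by some $L=L(K,\theta)\geq1$. The chain rule gives $\|D^2F^{-n-1}\|\leq L^{2n+1}+L\|D^2F^{-n}\|$, and so
\begin{equation}
\label{eq:crude}
\|DF^{-n}\|\leq L^n,\qquad\|D^2F^{-n}\|\leq nL^{2n}\qquad\text{on }\C.
\end{equation}

To lift $f_c$, note that $q_c=f_c/f_0=1+c/h(z)^2$ is continuous and non-zero on $W_c\cup\{\infty\}$. By Lemma \ref{lem:disk}, it has a unique continuous logarithm $\eta_c$ there with $\eta_c(\infty)=0$. On $V_c$, where $|q_c-1|\leq1/16$, this is the principal value.

The function $\eta_c(z)$ is smooth on $W$. Indeed, given $(c_0,z_0)\in W$, take a compact connected set $E\subset W_{c_0}\cup\{\infty\}$ containing $\infty$ and a neighbourhood of $z_0$. For $c$ near $c_0$, Lemma \ref{lem:green} gives $E\subset W_c\cup\{\infty\}$, and $q_c/q_{c_0}$ is uniformly close to $1$ on $E$. Then $\eta_c=\eta_{c_0}+\Log(q_c/q_{c_0})$ on $E$, as both sides are continuous logarithms of $q_c$ vanishing at $\infty$. So $\eta$ is jointly continuous, and a continuous logarithm of a smooth function is smooth.

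For $e^X\in W_c$, set
\[ F_c(X)=F(X)+\eta_c(e^X),\qquad\Phi_{c,n}=F^{-n}\circ F_c^n.\]
Then $F_c$ lifts $f_c$. Adding $2\pi i$ to $X$ adds $4\pi i$ to both $F(X)$ and $F_c(X)$, and hence adds $2\pi i$ to $\Phi_{c,n}(X)$. So $\psi_{c,n}(e^X)=\exp\Phi_{c,n}(X)$ defines a smooth non-vanishing function on $W$, and $f_0^n\circ\psi_{c,n}=f_c^n$.

\subsection{The telescoping estimate}

\begin{proof}[Proof of Proposition \ref{prop:bott}]
First let $z=e^X\in V_c$, and put $\varepsilon=|c|/|z|^2\leq1/16$. Here $F_c-F=\Log(1+ce^{-F})$ and $|ce^{-F}|\leq\varepsilon$, so
\begin{equation}
\label{eq:onestep}
|F_c-F|+\|D(F_c-F)\|\leq C|c|/|z|^2,\qquad\|DF_c\|\leq C.
\end{equation}
Fix $n\geq0$, and put $T=F^{-n-1}$, $A=F\circ F_c^n$ and $B=(F_c-F)\circ F_c^n$. Then
\begin{align*}
\Phi_{c,n+1}-\Phi_{c,n}&=T(A+B)-T(A),\\
D\Phi_{c,n+1}-D\Phi_{c,n}&=\big[DT(A+B)-DT(A)\big]\,DA+DT(A+B)\,DB.
\end{align*}
The orbit of $z$ stays in $V_c$, so \eqref{eq:onestep} and \eqref{eq:growth} give
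\[ \|DA\|\leq C^{n+1},\qquad|B|+\|DB\|\leq C^{n+1}4^{-2^n}\varepsilon.\]
By \eqref{eq:crude}, both $T$ and $DT$ are $C^{n+1}$-Lipschitz on $\C$. Therefore
\[ |\Phi_{c,n+1}-\Phi_{c,n}|+\|D\Phi_{c,n+1}-D\Phi_{c,n}\|\leq C^{n+1}4^{-2^n}\varepsilon.\]
The right hand side is summable, however large $C$ is. So $\Phi_{c,n}$ converges to a limit $\Phi_c$, and $D\Phi_{c,n}\to D\Phi_c$, uniformly on $\{(c,X):e^X\in V_c\}$. As $\Phi_{c,0}$ is the identity,
\[ |\Phi_c(X)-X|+\|D\Phi_c(X)-I\|\leq C\varepsilon.\]
This is (b), since $\psi_c(z)=\exp\Phi_c(X)$ and $D_z\psi_c(z)v=\psi_c(z)\cdot D\Phi_c(X)(v/z)$.

Every point of $W$ has a neighbourhood on which $f_c^m(z)\in V_c$ for some fixed $m$. The identity $\Phi_{c,m+n}=F^{-m}\circ\Phi_{c,n}\circ F_c^m$ thus shows that $\Phi_{c,n}$ and $D\Phi_{c,n}$ converge locally uniformly over all of $W$. Letting $n\to\infty$ in $F\circ\Phi_{c,n+1}=\Phi_{c,n}\circ F_c$ and exponentiating gives the conjugacy equation.

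It remains to identify the limit. Near infinity, $(\Phi_{c,n})$ is the very sequence which defines the B\"ottcher coordinate in \cite[Section 5]{FF12}. In \cite{F26}, this germ is continued to a set $\{G_c>s\}$, with $G_c(0)\leq s<G_c(c)$, by lifting curves through $f_0^n\circ\psi_c=\psi_c\circ f_c^n$. Such lifts are unique because $f_0^n$ is a covering of $\C\setminus\{0\}$, so that continuation agrees with our limit.
\end{proof}

\section{The derivative of $\Psi$}
\label{sec:deriv}

In this section $c\notin\M$. Then $G_c(c)=2G_c(0)>0$, so $(c,c)\in W$ and no $P_i(c)$ is zero. The matrices $\Pi_j=D_zf_c^j(c)$ are thus invertible, and $\Pi_0=I$.

\begin{proposition}
\label{prop:deriv}
On $\C\setminus\M$, the function $\sigma$ is finite and continuous, the map $\Psi$ is $C^1$, and
\begin{equation}
\label{eq:formula}
D_c\Psi=D_z\psi_c(c)\,R_\infty,\qquad R_\infty:=\sum_{j=0}^{\infty}\Pi_j^{-1},\qquad\|R_\infty-I\|\leq\sigma(c).
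\end{equation}
Moreover, $G_0\circ\Psi=\GM$.
\end{proposition}

\begin{proof}
Locally in $c$ there is a fixed $m$ with $P_m(c)\in V_c$, and then $|P_i(c)|>4$ for all $i\geq m$. So the series for $\sigma$ converges locally uniformly. By \eqref{eq:Df}, $\|\Pi_j^{-1}\|\leq a_j(c)$ for $j\geq1$. Hence $R_n=\sum_{j=0}^n\Pi_j^{-1}$ converges locally uniformly too, and $\|R_\infty-I\|\leq\sigma(c)$.

From $D_cP_0=I$ and $D_cP_{n+1}=D_zf_c(P_n)\,D_cP_n+I$ we get $D_cP_n=\Pi_nR_n$. Put $\Psi_n(c)=\psi_{c,n}(c)$, and let $Q=D_zf_0^n(\Psi_n(c))$, which is invertible since $\Psi_n(c)\neq0$. Differentiate $f_0^n\circ\Psi_n=P_n$ in $c$, and differentiate $f_0^n\circ\psi_{c,n}=f_c^n$ in $z$ at $z=c$. The results are
\[ Q\,D_c\Psi_n=\Pi_nR_n,\qquad Q\,D_z\psi_{c,n}(c)=\Pi_n,\]
and so
\[ D_c\Psi_n=D_z\psi_{c,n}(c)\,R_n.\]
By Proposition \ref{prop:bott}(a), $\Psi_n\to\Psi$ and $D_c\Psi_n\to D_z\psi_c(c)R_\infty$ locally uniformly. Thus $\Psi$ is $C^1$ and \eqref{eq:formula} holds. Finally, \eqref{eq:Gbounds} gives
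\[ G_0(\Psi_n(c))=2^{-n}G_0(P_n(c))=2^{-n}\big(\log^+|P_n(c)|+O(1)\big)\to\GM(c).\qedhere\]
\end{proof}

Since $|h(w)|\geq|w|$, summing a geometric series shows that
\begin{equation}
\label{eq:sigmar}
\sigma(c)\leq(2r-1)^{-1}\qquad\text{if }|P_i(c)|\geq r>1\text{ for all }i\geq0.
\end{equation}
We now bound the other factor in \eqref{eq:formula}.

\begin{lemma}
\label{lem:dil}
We have $\det D_z\psi_c(c)>0$ and $\HH(D_z\psi_c(c))\leq C\max\{1,\GM(c)^{-2\log_2K}\}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:bott}(b), there is $b=b(K,\theta)\geq4K^2$ such that $\|D_z\psi_c(z)-I\|\leq1/2$ whenever $|z|>b\rho_c$. Let $m\geq0$ be least with $|P_m(c)|>b\rho_c$. Differentiating $f_0^m\circ\psi_c=\psi_c\circ f_c^m$ gives
\[ D_z\psi_c(c)=\big[D_zf_0^m(\Psi(c))\big]^{-1}\,D_z\psi_c(P_m(c))\,D_zf_c^m(c).\]
By \eqref{eq:near} and \eqref{eq:Df}, this has positive determinant and dilatation at most $3K^{2m}$. If $m=0$ we are done. Otherwise $|c|\leq b\rho_c$, which forces $\rho_c\leq b+1$, and \eqref{eq:Gbounds} gives
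\[ 2^{m-1}\GM(c)=G_c(P_{m-1}(c))\leq\log(2K^2b\rho_c)\leq C.\]
Hence $K^{2m}=(2^m)^{2\log_2K}\leq C\,\GM(c)^{-2\log_2K}$.
\end{proof}

\section{Large parameters}
\label{sec:infinity}

\begin{proof}[Proof of Theorem \ref{thm:annular}]
For large $|c|$ we have $c\in V_c$, so $c\notin\M$ and $\sigma(c)\leq(2|c|-1)^{-1}$ by \eqref{eq:growth} and \eqref{eq:sigmar}. By Proposition \ref{prop:bott}(b) at $z=c$ and \eqref{eq:formula}, there are constants $C_0$ and $r_0$ such that
\[ |\Psi(c)-c|\leq C_0,\qquad\|D_c\Psi-I\|\leq\frac{C_0}{|c|}\leq\frac12\qquad(|c|>r_0).\]
In view of \eqref{eq:near}, only injectivity is left. Let $R=r_0+2C_0$, and suppose that $\Psi(c_1)=\Psi(c_2)$ with $|c_1|,|c_2|>R$. Then $|c_1-c_2|\leq2C_0$, so the segment $[c_1,c_2]$ lies in $\{|c|>r_0\}$. The map $c\mapsto\Psi(c)-c$ is $\frac12$-Lipschitz on this segment. Thus $|c_1-c_2|\leq\frac12|c_1-c_2|$, and $c_1=c_2$.
\end{proof}

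\section{Folds on the negative real axis}
\label{sec:fold}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
Let $c<-2/K^2$ and $u_i=K^2P_i(c)$. Then $u_0<-2$ and $u_{i+1}=u_i^2+u_0$. By induction, $|u_i|\geq|u_0|$ and $u_{i+1}\geq(|u_0|-1)|u_i|$. Hence $u_i>2$ for $i\geq1$ and $u_i\to\infty$, so $c\notin\mathcal M_{K,0}$.

For real $x$ we have $D_zf_c(x)=2h(x)\diag(K,1)$. As $P_0(c)$ is the only negative point of the orbit, $\Pi_j^{-1}=-a_j(c)\diag(K^{-j},1)$ for $j\geq1$. So
\[ R_\infty=\diag\Big(1-\sum_{j\geq1}K^{-j}a_j(c),\ 1-\sigma(c)\Big).\]
The first entry is positive, because $K^{-j}a_j(c)=\prod_{i<j}|2u_i|^{-1}\leq4^{-j}$. By \eqref{eq:formula} and Lemma \ref{lem:dil},
\[ \sign\det D_c\Psi=\sign(1-\sigma(c))\qquad(c<-2/K^2).\]
If $K=5$ and $c_0=-1/10$, then $a_1(c_0)=1$, so $\sigma(c_0)>1$. In general, as $c\uparrow-2/K^2$ each $|u_i|$ tends to $2$, and so $a_j(c)\to(K/4)^j$. For $K>2$ some partial sum of $\sum_{j\geq1}(K/4)^j$ exceeds $1$, so $\sigma(c_0)>1$ for every $c_0$ slightly below $-2/K^2$. In either case $c_0$ is orientation reversing.

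By Theorem \ref{thm:annular}, $\det D_c\Psi>0$ near infinity, so $\Psi$ has a fold in each domain $U$ as in the statement. The unbounded component of $\C\setminus\mathcal M_{K,0}$ is such a domain, since it contains the ray $(-\infty,-2/K^2)$. A continuous injection of a plane domain into the plane either preserves orientation everywhere or reverses it everywhere. Hence $\Psi$ is not injective.
\end{proof}

\section{The map $\Psi$ above the threshold potential}
\label{sec:green}

\begin{proof}[Proof of Theorem \ref{thm:potential}]
As $t>t_0$, we have $\sigma<1$ on the closed set $\{\GM\geq t\}$. The function $\sigma$ is continuous there, and tends to $0$ at infinity by Section \ref{sec:infinity}. So $\sigma_t<1$. Now \eqref{eq:formula}, \eqref{eq:near} and Lemma \ref{lem:dil} show that, on $\{\GM>t\}$,
\[ \det D_c\Psi>0,\qquad\HH(D_c\Psi)\leq C\,\frac{1+\sigma_t}{1-\sigma_t}\,\max\{1,t^{-2\log_2K}\}.\]
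This is the stated bound. The assertion for $t>t_*(r)$ follows from \eqref{eq:sigmar}, which also shows that $t_*(r)\geq t_0$.

Since $G_0\circ\Psi=\GM$, the map $\Psi$ is a local homeomorphism from $\{\GM>t\}$ into $\{G_0>t\}$. It is proper, because the sets $\{t_1\leq\GM\leq t_2\}$ are compact. The target is connected by Lemma \ref{lem:disk}, so $\Psi$ is a surjective covering. To count its sheets, choose $c$ such that $\GM(c)$ exceeds both $t$ and the maximum of $\GM$ on the closed disk of radius $R$ about $0$. Every preimage of $\Psi(c)$ has potential $\GM(c)$, and so lies outside that disk, where $\Psi$ is injective by Theorem \ref{thm:annular}. Thus there is one sheet, and $\Psi$ is a homeomorphism. It is quasiconformal by the dilatation bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:potential}]
For $\lambda>0$ we have $f_0^n(\lambda z)=\lambda^{2^n}f_0^n(z)$. Hence $G_0(\lambda z)=\max\{0,G_0(z)+\log\lambda\}$ whenever $z\in I(f_0)$. If $S\subset V_0$ is a circle centred at $0$, it follows that
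\[ \{G_0=t\}=\{e^{t-G_0(z)}z:z\in S\},\]
which is a Jordan curve. By Theorem \ref{thm:potential} at a level between $t_0$ and $t$, the set $\{\GM=t\}$ is also a Jordan curve. Its complement is the disjoint union of the non-empty open sets $\{\GM<t\}$ and $\{\GM>t\}$, so these are its two complementary components. The first is bounded and contains $\M$, and the Schoenflies theorem shows that $\{\GM\leq t\}$ is a closed disk. The curves $\{\GM=t\}$ for $t>t_0$ are the equipotentials. The external rays are the preimages of radial half-lines under the homeomorphism $\Psi:\{\GM>t_0\}\to\{G_0>t_0\}$.
\end{proof}

\end{document}
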